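# KE-closed subcategories and t-structures over an arbitrary commutative noetherian ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Saito classified the subcategories of $\operatorname{mod}R$ closed under kernels and extensions when $R$ is $(S_2)$-excellent. We classify them for every commutative noetherian ring, and we determine exactly when the Kobayashi–Saito bijection holds. We extend the classification to schemes and to extended module categories, where $n$-Bass functions appear for every $n\ge2$. The main tool is a characterization of the depth functions of families of bounded complexes. It also classifies all t-structures on $D^b(\operatorname{mod}R)$, with no further hypothesis on $R$.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring, $\operatorname{mod}R$ is its category of finitely generated modules, and $\mathsf D=D^b(\operatorname{mod}R)$. Subcategories are full, closed under isomorphisms, and contain $0$. A subcategory of an abelian category is *KE-closed* if it is closed under kernels and extensions.

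For $\mathcal X\subseteq\mathsf D$ and $f\colon\operatorname{Spec}R\to\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$, put
$$f_{\mathcal X}(\mathfrak p)=\inf_{X\in\mathcal X}\operatorname{depth}X_{\mathfrak p},\qquad \mathsf D_f=\{X\in\mathsf D:\operatorname{depth}X_{\mathfrak p}\ge f(\mathfrak p)\text{ for all }\mathfrak p\},$$
and $\operatorname{dom}f=\{\mathfrak p:f(\mathfrak p)<\infty\}$. A prime $\mathfrak q$ *covers* $\mathfrak p$ if $\mathfrak p\subset\mathfrak q$ and $\operatorname{ht}\mathfrak q/\mathfrak p=1$. The specialization closure of a set $\Phi$ is written $\Phi^{\rm up}$.

### Known results

Gabriel [Ga] classified the Serre subcategories of $\operatorname{mod}R$, and Takahashi [T1] classified the torsion-free classes. Saito [Sa] extended the latter classification to divisorial schemes.

Following Kobayashi and Saito [KS], call $f\colon\operatorname{Spec}R\to\{0,\dots,n,\infty\}$ an *$n$-Bass function* if it vanishes at the minimal elements of $\operatorname{dom}f$ and $f(\mathfrak q)\le f(\mathfrak p)+1$ whenever $\mathfrak q$ covers $\mathfrak p$. They proved that $\mathcal X\mapsto f_{\mathcal X}$ is an injection from the KE-closed subcategories of $\operatorname{mod}R$ to the $2$-Bass functions. They proved surjectivity when every $R/\mathfrak p$ has a nonzero finitely generated $(S_2)$-module, in particular when $R$ is $(S_2)$-excellent. The map is not surjective in general, and its image was not determined.

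The t-structures on $\mathsf D$ were classified in [AJS] for rings with a dualizing complex, and by Takahashi [T3] for CM-excellent rings of finite Krull dimension. See [CLMP] for CM-excellent schemes and [HM] for t-structures given by codimension functions. To my knowledge, these are the best previous results on the two problems.

### New results

For a prime $\mathfrak p$, put
$$A(\mathfrak p)=\{\mathfrak q\supseteq\mathfrak p:\operatorname{depth}(R/\mathfrak p)_{\mathfrak q}=1\},$$
$$E(\mathfrak p)=\{\mathfrak q\supseteq\mathfrak p:\text{the completion of }(R/\mathfrak p)_{\mathfrak q}\text{ has an associated prime of coheight }1\}.$$
Call a pair $(\Phi,\Psi)$ of subsets of $\operatorname{Spec}R$ *admissible* if $\Phi\subseteq\Psi\subseteq\Phi^{\rm up}$ and, for every $\mathfrak p\in\Phi$,

- **(K1)** $E(\mathfrak p)\subseteq\Psi$;
- **(K2)** $A(\mathfrak p)\setminus\Psi$ is finite.

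**Theorem A.** *For every commutative noetherian ring $R$, the KE-closed subcategories of $\operatorname{mod}R$ correspond bijectively to the admissible pairs. The mutually inverse maps are $\mathcal X\mapsto(f_{\mathcal X}^{-1}\{0\},f_{\mathcal X}^{-1}\{0,1\})$ and*
$$(\Phi,\Psi)\mapsto\mathcal X(\Phi,\Psi)=\{M:\operatorname{Ass}M\subseteq\Phi,\ \operatorname{depth}M_{\mathfrak q}\ge2\text{ for all }\mathfrak q\notin\Psi\}.$$

This is the first case of a general theorem. For primes $\mathfrak p\subseteq\mathfrak q$, let $B=(R/\mathfrak p)_{\mathfrak q}$ and define
$$d(\mathfrak p,\mathfrak q)=\operatorname{depth}B,\qquad \delta(\mathfrak p,\mathfrak q)=\min\{\operatorname{depth}\widehat B_P+\dim\widehat B/P: P\in\operatorname{Spec}\widehat B,\ P\cap B=0\}.$$
Call $f\colon\operatorname{Spec}R\to\overline{\mathbb Z}$ *admissible* if it satisfies a local condition and a generic condition:

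- **(L)** $f(\mathfrak q)\le f(\mathfrak p)+\delta(\mathfrak p,\mathfrak q)$ for all $\mathfrak p\subseteq\mathfrak q$.
- **(G)** For each $\mathfrak p$ there is $a\notin\mathfrak p$ such that $f(\mathfrak q)\le f(\mathfrak p)+d(\mathfrak p,\mathfrak q)$ for all $\mathfrak q\in V(\mathfrak p)\setminus V(a)$.

For $n\ge2$, let $\mathcal A_n\subseteq\mathsf D$ consist of the complexes with cohomology in degrees $0,\dots,n-2$. Up to shift this is an extended module category [Zh], and $\mathcal A_2=\operatorname{mod}R$. Write $\operatorname{fib}u=(\operatorname{cone}u)[-1]$. The *kernel* of a morphism $u$ in $\mathcal A_n$ is $\tau^{\le n-2}\operatorname{fib}u$. A subcategory of $\mathcal A_n$ is *KE-closed* if it is closed under these kernels and under extensions in $\mathsf D$. For $n=2$ this is the usual notion.

**Theorem B.** *For every $R$ and every $n\ge2$, the maps $\mathcal X\mapsto f_{\mathcal X}$ and $f\mapsto\mathcal A_n\cap\mathsf D_f$ are mutually inverse bijections between*

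- *the KE-closed subcategories of $\mathcal A_n$, and*
- *the admissible functions $f\colon\operatorname{Spec}R\to\{0,\dots,n,\infty\}$ with $f\le n-2$ at the minimal elements of $\operatorname{dom}f$.*

*The admissible $n$-Bass functions correspond to those $\mathcal X$ with $\bigcup_{X\in\mathcal X}\operatorname{Supp}X=\bigcup_{X\in\mathcal X}\operatorname{Supp}H^0(X)$.*

The next theorem says when the Bass conditions alone suffice.

**Theorem C.**

1. *The Kobayashi–Saito map is bijective if and only if, for every $\mathfrak p$, all members of $E(\mathfrak p)$ and all but finitely many members of $A(\mathfrak p)$ cover $\mathfrak p$.*
2. *Let $R$ be catenary and $n\ge2$. Every $n$-Bass function is admissible if and only if $R$ is universally catenary, the formal fibres of its local rings satisfy $(S_{n-1})$, and every $\operatorname{Spec}R/\mathfrak p$ has a nonempty open subscheme satisfying $(S_n)$.*

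**Theorem D.** *For every $R$, the map $f\mapsto\mathsf D_f$ is a bijection from the order-preserving admissible functions $\operatorname{Spec}R\to\overline{\mathbb Z}$ to the coaisles of t-structures on $D^b(\operatorname{mod}R)$.*

For CM-excellent $R$, admissibility reduces to $f(\mathfrak q)\le f(\mathfrak p)+\operatorname{ht}\mathfrak q/\mathfrak p$. So Theorem D recovers the classification in [T3], and shows that its dimension hypothesis is unnecessary.

Admissible pairs make sense on any noetherian scheme $S$, with the reduced closure of a point in place of $\operatorname{Spec}R/\mathfrak p$. Call $\mathcal X\subseteq\operatorname{coh}S$ *Hom-closed* if $\mathcal Hom(F,X)\in\mathcal X$ for all $F\in\operatorname{coh}S$ and $X\in\mathcal X$. For KE-closed $\mathcal X$ this is automatic if $S$ is affine. If $S$ is divisorial, it is equivalent to closure under tensoring with line bundles [Sa, §3.1].

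**Theorem E.** *Let $S$ be a noetherian scheme with affine diagonal, for example a separated one. The maps of Theorem A give a bijection between the Hom-closed KE-closed subcategories of $\operatorname{coh}S$ and the admissible pairs of subsets of $S$.*

The injectivity in Theorem A is due to [KS]; Section 4 gives a short independent proof that works for all $n$. The construction in Section 3 is modelled on that of perverse coherent t-structures by Deligne and Arinkin–Bezrukavnikov [AB], but it needs a dualizing complex only over completed local rings. Proposition 4.1 adapts the Koszul arguments of Dao and Takahashi for resolving subcategories [DT, T2, T4].

## 2. Depth

Over a local ring $(R,\mathfrak m,k)$, a bounded below complex $X$ has
$$\operatorname{depth}X=\inf\mathbf R\mathrm{Hom}(k,X)=\inf\mathbf R\Gamma_{\mathfrak m}X.$$
Here $\inf$ and $\sup$ refer to the degrees of nonzero cohomology. Nonzero objects of $\mathsf D$ have finite depth. We use the depth lemma for triangles and the following standard facts.

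**(F1)** If $W$ is bounded below with finitely generated cohomology and $W_{\mathfrak p}\neq0$, then $\operatorname{depth}W_{\mathfrak p}\ge\inf W_{\mathfrak p}$. Equality holds exactly when $\mathfrak pR_{\mathfrak p}$ is associated to the lowest cohomology of $W_{\mathfrak p}$. Hence $\inf W=\inf_{\mathfrak p}\operatorname{depth}W_{\mathfrak p}$.

**(F2)** For $X,Y\in\mathsf D$ we have $\operatorname{Hom}(X,Y)_{\mathfrak p}=\operatorname{Hom}(X_{\mathfrak p},Y_{\mathfrak p})$. So a morphism $X_{\mathfrak p}\to Y_{\mathfrak p}$ lifts to $\mathsf D$ up to a unit. In particular, an extension of $X_{\mathfrak p}$ by $Y_{\mathfrak p}$ is isomorphic to the localization of an extension of $X$ by $Y$.

**(F3)** A complex $L$ over a local ring whose total cohomology has finite length is an iterated extension of objects $k[-i]$ with $H^i(L)\ne0$.

The next two lemmas are classical for modules. Lemma 2.2(2) is a form of Grothendieck's finiteness theorem [SGA2, Exposé VIII].

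**Lemma 2.1.** *Let $X\in\mathsf D$.*

1. *For each $\mathfrak p$ there is $a\notin\mathfrak p$ such that $\operatorname{depth}X_{\mathfrak q}=\operatorname{depth}X_{\mathfrak p}+d(\mathfrak p,\mathfrak q)$ for all $\mathfrak q\in V(\mathfrak p)\setminus V(a)$.*
2. *If $(R,\mathfrak m)\to R'$ is a flat local map of noetherian local rings, then $\operatorname{depth}(X\otimes R')=\operatorname{depth}X+\operatorname{depth}R'/\mathfrak mR'$.*

*Proof.* For a finite sequence $\mathbf x$, let $K(\mathbf x;X)$ be the cohomological Koszul complex, obtained from $X$ by successively taking fibres of multiplication by the $x_i$. Its cohomology is bounded and killed by $(\mathbf x)$.

Suppose that $R$ is local and $\mathbf x$ lies in its maximal ideal. Each $x_i$ acts as zero on $\operatorname{Ext}^*(k,-)$, so $\operatorname{depth}K(\mathbf x;X)=\operatorname{depth}X$. If all cohomology modules of $K(\mathbf x;X)$ are free over $R/(\mathbf x)$, the depth lemma applied to the truncation triangles gives
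$$\operatorname{depth}X=\inf K(\mathbf x;X)+\operatorname{depth}R/(\mathbf x).\tag{2.1}$$

For (1), let $\mathbf x$ generate $\mathfrak p$. Choose $a\notin\mathfrak p$ such that all $H^iK(\mathbf x;X)_a$ are free over $(R/\mathfrak p)_a$. Apply (2.1) over $R_{\mathfrak p}$ and over $R_{\mathfrak q}$. For (2), let $\mathbf x$ generate $\mathfrak m$, and apply (2.1) over $R$ and over $R'$. ∎

**Lemma 2.2.** *Let $(R,\mathfrak q)$ be local and $X\in\mathsf D$.*

1. *We have $\operatorname{depth}X\le\operatorname{depth}X_{\mathfrak p}+\delta(\mathfrak p,\mathfrak q)$ for every $\mathfrak p$.*
2. *If $i<\operatorname{depth}X_{\mathfrak p}+\delta(\mathfrak p,\mathfrak q)$ for all $\mathfrak p\ne\mathfrak q$, then $H^i_{\mathfrak q}(X)$ has finite length.*

*Proof.* Let $\omega$ be a normalized dualizing complex of $\widehat R$. Put $\widehat X=X\otimes\widehat R$ and $N^i=H^{-i}\mathbf R\mathrm{Hom}_{\widehat R}(\widehat X,\omega)$. By local duality, $H^i_{\mathfrak q}(X)$ is the Matlis dual of the finitely generated module $N^i$.

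For $P\in\operatorname{Spec}\widehat R$, the complex $\omega_P[-\dim\widehat R/P]$ is a normalized dualizing complex of $\widehat R_P$ [Ha, V.6–7]. Local duality over $\widehat R_P$ therefore gives
$$\inf\{i:N^i_P\ne0\}=\operatorname{depth}\widehat X_P+\dim\widehat R/P.$$
By Lemma 2.1(2), the minimum of the right side over all $P$ lying over $\mathfrak p$ is $\operatorname{depth}X_{\mathfrak p}+\delta(\mathfrak p,\mathfrak q)$. This proves (1). Under the hypothesis of (2), it shows that $N^i$ is supported only at the maximal ideal, so $N^i$ and its Matlis dual have finite length. ∎

Taking $X=R/\mathfrak p$ gives the first inequality below. The second is clear from the definition.
$$d(\mathfrak p,\mathfrak q)\le\delta(\mathfrak p,\mathfrak q)\le\operatorname{ht}\mathfrak q/\mathfrak p.\tag{2.2}$$

## 3. Which functions are depth functions

**Proposition 3.1.** *For every $\mathcal X\subseteq\mathsf D$, the function $f=f_{\mathcal X}$ is admissible.*

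*Proof.* Condition (L) follows from Lemma 2.2(1) by taking infima. If $f(\mathfrak p)$ is finite, then (G) at $\mathfrak p$ follows from Lemma 2.1(1), applied to an object attaining the infimum. If $f(\mathfrak p)=\infty$, then (G) is trivial. If $f(\mathfrak p)=-\infty$, it follows from (L). ∎

For the converse, we improve the depth of a complex one prime at a time. Condition (L) makes each step possible, and (G) makes the process stop.

**Proposition 3.2.** *Let $f$ be admissible and $X\in\mathsf D$. Put $\operatorname{Bad}X=\{\mathfrak q:\operatorname{depth}X_{\mathfrak q}<f(\mathfrak q)\}$, and let $Z(X)$ be its Zariski closure.*

1. *Every minimal element of $Z(X)$ lies in $\operatorname{Bad}X$.*
2. *There is a triangle $T\to X\to Y\to T[1]$ with $Y\in\mathsf D_f$, where $T$ is a finite iterated extension of objects $(R/\mathfrak q)[-i]$ with $\mathfrak q\in Z(X)$ and $i<f(\mathfrak q)$.*

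*Proof.* (1) Let $\mathfrak p$ be minimal in $Z(X)$, and suppose $\mathfrak p\notin\operatorname{Bad}X$. By Lemma 2.1(1) and (G), there is $a\notin\mathfrak p$ such that
$$\operatorname{depth}X_{\mathfrak q}=\operatorname{depth}X_{\mathfrak p}+d(\mathfrak p,\mathfrak q)\ge f(\mathfrak p)+d(\mathfrak p,\mathfrak q)\ge f(\mathfrak q)$$
for $\mathfrak q\in V(\mathfrak p)\setminus V(a)$. Remove from $\operatorname{Spec}R$ the set $V(a)$ and the irreducible components of $Z(X)$ other than $V(\mathfrak p)$. What remains is an open neighbourhood of $\mathfrak p$ disjoint from $\operatorname{Bad}X$, a contradiction.

(2) Use noetherian induction on $Z(X)$. If it is empty, take $T=0$. Otherwise let $\mathfrak q$ be minimal in $Z(X)$. A prime $\mathfrak p\subsetneq\mathfrak q$ is not in $\operatorname{Bad}X$, so (L) gives
$$f(\mathfrak q)\le f(\mathfrak p)+\delta(\mathfrak p,\mathfrak q)\le\operatorname{depth}X_{\mathfrak p}+\delta(\mathfrak p,\mathfrak q).$$
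By Lemma 2.2(2), the bounded complex
$$L=\tau^{<f(\mathfrak q)}\mathbf R\Gamma_{\mathfrak q}(X_{\mathfrak q})$$
has cohomology of finite length. If $f(\mathfrak q)=\infty$, no truncation is made.

By (F2) and (F3), we have $L\cong(T_1)_{\mathfrak q}$ for an iterated extension $T_1$ of objects $(R/\mathfrak q)[-i]$ with $i<f(\mathfrak q)$. Lift the natural map $L\to X_{\mathfrak q}$, up to a unit, to a map $T_1\to X$. Let $X_1$ be its cone. Since $\mathbf R\Gamma_{\mathfrak q}L=L$, we get
$$\mathbf R\Gamma_{\mathfrak q}((X_1)_{\mathfrak q})\cong\tau^{\ge f(\mathfrak q)}\mathbf R\Gamma_{\mathfrak q}(X_{\mathfrak q}).$$
Thus $\mathfrak q\notin\operatorname{Bad}X_1$.

The map $X\to X_1$ is an isomorphism outside $V(\mathfrak q)$, so $Z(X_1)\subseteq Z(X)$. If $\mathfrak q$ were in $Z(X_1)$, it would be minimal there, contradicting (1). So the inclusion is strict. By induction there is a triangle $T_2\to X_1\to Y\to T_2[1]$ of the required kind. By the octahedral axiom, the fibre of $X\to X_1\to Y$ is an extension of $T_2$ by $T_1$. ∎

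**Theorem 3.3.** *Let $f$ be admissible. For every prime $\mathfrak p$ and every integer $t\ge f(\mathfrak p)$, there is $Y(\mathfrak p,t)\in\mathsf D_f$ whose localization at $\mathfrak p$ is $\kappa(\mathfrak p)[-t]$. Consequently, a function has the form $f_{\mathcal X}$ with $\mathcal X\subseteq\mathsf D$ if and only if it is admissible.*

*Proof.* Let $X=(R/\mathfrak p)[-t]$. Then $\operatorname{Bad}X\subseteq V(\mathfrak p)\setminus\{\mathfrak p\}$, so $\mathfrak p\notin Z(X)$ by Proposition 3.2(1). In the triangle of Proposition 3.2(2) we thus have $T_{\mathfrak p}=0$, and $Y$ is the required object. It follows that $f_{\mathsf D_f}=f$. The converse is Proposition 3.1. ∎

## 4. Recovering a subcategory from its depth function

Call a subcategory of $\mathsf D$ *cosuspended* if it is closed under extensions, direct summands and $[-1]$. It is then closed under fibres. Each $\mathsf D_f$ is cosuspended. Write $\mathsf D^{\ge N}$ for the complexes with cohomology in degrees $\ge N$.

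**Proposition 4.1.** *If $\mathcal C$ is cosuspended and contains $\mathsf D^{\ge N}$ for some $N$, then $\mathcal C=\mathsf D_f$ for $f=f_{\mathcal C}$.*

*Proof.* Let $\mathcal C_{\mathfrak p}$ consist of the direct summands of the objects $X_{\mathfrak p}$ with $X\in\mathcal C$. An extension of summands is a summand of an extension, so (F2) shows that $\mathcal C_{\mathfrak p}$ is cosuspended. It contains all objects of $D^b(\operatorname{mod}R_{\mathfrak p})$ with cohomology in degrees $\ge N$.

*Step 1: $\kappa(\mathfrak p)[-t]\in\mathcal C_{\mathfrak p}$ for every integer $t\ge f(\mathfrak p)$.*

Choose $X\in\mathcal C_{\mathfrak p}$ of depth $s\le t$, and fix $j\ge\max(N,s)$. Let $F$ be a resolution of $\kappa(\mathfrak p)$ by finite free $R_{\mathfrak p}$-modules, and let $F_{\le r}$ be the subcomplex $F_r\to\dots\to F_0$. The complex $W_r=\operatorname{Hom}(F_{\le r},X)$ is an iterated extension of copies of $X,X[-1],\dots,X[-r]$, so it lies in $\mathcal C_{\mathfrak p}$. Hence so does
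$$\tau^{\le j}W_r=\operatorname{fib}(W_r\to\tau^{>j}W_r).$$
For large $r$ this is $\tau^{\le j}\mathbf R\mathrm{Hom}(\kappa(\mathfrak p),X)$. That object is represented by a complex of $\kappa(\mathfrak p)$-vector spaces with nonzero cohomology in degree $s$, so it has $\kappa(\mathfrak p)[-s]$ as a summand. Now apply $[-1]$ repeatedly.

*Step 2: $\mathsf D_f\subseteq\mathcal C$.*

Let $0\ne M\in\mathsf D_f$, and use noetherian induction on $\operatorname{Supp}M$. Choose $\mathfrak p$ minimal in $\operatorname{Supp}M$. The cohomology of $M_{\mathfrak p}$ has finite length, and by (F1) it lies in degrees $\ge f(\mathfrak p)$. By Step 1 and (F3), $M_{\mathfrak p}\in\mathcal C_{\mathfrak p}$. By (F2) there are $X\in\mathcal C$, maps $\alpha\colon M\to X$ and $\beta\colon X\to M$, and an element $x\notin\mathfrak p$ with $\beta\alpha=x\cdot\mathrm{id}_M$.

The object $M'=\operatorname{fib}(x\colon M\to M)$ lies in $\mathsf D_f$ and has strictly smaller support, so $M'\in\mathcal C$. Let $G$ be the fibre of $(x,\beta)\colon M\oplus X\to M$. The octahedral axiom for $M\to M\oplus X\to M$ gives a triangle $M'\to G\to X\to M'[1]$. Thus $G\in\mathcal C$. Finally,
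$$(x,\beta)=(0,\beta)\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix},$$
so $G\cong M\oplus\operatorname{fib}\beta$. Hence $M\in\mathcal C$. The inclusion $\mathcal C\subseteq\mathsf D_f$ is clear. ∎

For the rest of this section and the next, fix $n\ge2$ and write $\tau=\tau^{\le n-2}$.

**Proposition 4.2.** *Every KE-closed $\mathcal X\subseteq\mathcal A_n$ has the form $\mathcal A_n\cap\mathcal C$ for a cosuspended $\mathcal C\supseteq\mathsf D^{\ge n}$. Consequently $\mathcal X=\mathcal A_n\cap\mathsf D_{f_{\mathcal X}}$.*

*Proof.* Put
$$\mathcal Y=\{Y\in\mathsf D^{\ge0}:\tau Y\in\mathcal X\}.$$
This class contains $\mathsf D^{\ge n-1}$. For any morphism $u$, the five lemma gives $\tau\operatorname{fib}u\cong\tau\operatorname{fib}(\tau u)$. So $\mathcal Y$ is closed under fibres, and in particular under $[-1]$.

It is also closed under summands. Suppose $Y\oplus Y'\in\mathcal Y$. The idempotent endomorphism projecting onto $Y'$ has fibre $Y\oplus Y[-1]$, so this object lies in $\mathcal Y$. We have $Y[-j]\in\mathcal Y$ for $j\ge n-1$, and
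$$Y[-j]=\operatorname{fib}\bigl(Y[-j]\oplus Y[-j-1]\to Y[-j-1]\bigr).$$
Descending induction on $j$ gives $Y\in\mathcal Y$.

Let $\mathcal C$ consist of the objects $C\in\mathsf D$ such that, in every triangle
$$C\to G\to Y\to C[1]$$
with $Y\in\mathcal Y$, we have $G\in\mathcal Y$. It has the following properties.

- Taking $Y=0$ gives $\mathcal C\subseteq\mathcal Y$.
- Since $G=\operatorname{fib}(Y\to C[1])$, we have $\mathcal Y[-1]\subseteq\mathcal C$. Hence $\mathcal C[-1]\subseteq\mathcal C$ and $\mathsf D^{\ge n}\subseteq\mathcal C$.
- The octahedral axiom shows that $\mathcal C$ is closed under extensions.
- Suppose $C\oplus C'\in\mathcal C$. The triangle $C\oplus C'\to G\oplus C'\to Y\to(C\oplus C')[1]$ gives $G\oplus C'\in\mathcal Y$, so $G\in\mathcal Y$. Thus $\mathcal C$ is closed under summands.
- Suppose $C\in\mathcal X$. Then $C\to G$ factors through $\tau G$. The cone $Y'$ of $C\to\tau G$ has cohomology in degrees $\le n-2$ and fits in a triangle $Y'\to Y\to\tau^{\ge n-1}G\to Y'[1]$. So $Y'\cong\tau Y\in\mathcal X$, and therefore $\tau G\in\mathcal X$. Thus $\mathcal X\subseteq\mathcal C$.

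We conclude that $\mathcal X\subseteq\mathcal A_n\cap\mathcal C\subseteq\mathcal A_n\cap\mathcal Y=\mathcal X$. Since $f_{\mathcal C}\le f_{\mathcal X}$, Proposition 4.1 gives
$$\mathcal X\subseteq\mathcal A_n\cap\mathsf D_{f_{\mathcal X}}\subseteq\mathcal A_n\cap\mathsf D_{f_{\mathcal C}}=\mathcal X.\qquad∎$$

## 5. Proofs of Theorems B and A

**Lemma 5.1.** *Let $\mathcal X\subseteq\mathcal A_n$ be KE-closed and $\mathfrak p\in\operatorname{dom}f_{\mathcal X}$. There is $Y\in\mathcal X$ with $Y_{\mathfrak p}\cong N[2-n]$ for a nonzero $R_{\mathfrak p}$-module $N$. Moreover, $f_{\mathcal X}(\mathfrak p)\le n$.*

*Proof.* Choose $X\in\mathcal X$ with $X_{\mathfrak p}\ne0$, and put $s=\inf X_{\mathfrak p}\le n-2$. Take $Y=\tau(X[s-n+2])$. It lies in $\mathcal X$ because the class $\mathcal Y$ above is closed under $[-1]$.

If $\operatorname{depth}N\le2$, we are done. Otherwise let $x_1,\dots,x_r$ generate $\mathfrak p$. The kernel of $(x_1,\dots,x_r)\colon Y^r\to Y$ lies in $\mathcal X$. It localizes to $L[2-n]$, where
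$$0\to L\to N^r\to N\to N/\mathfrak pN\to0$$
is exact. As in [KS], the depth lemma gives $\operatorname{depth}\mathfrak pN=1$ and $\operatorname{depth}L=2$. So this kernel has depth $n$ at $\mathfrak p$. ∎

**Proof of Theorem B.** Let $\mathcal X$ be KE-closed. By Proposition 3.1 and Lemma 5.1, the function $f_{\mathcal X}$ is admissible with values in $\{0,\dots,n,\infty\}$. At a minimal element $\mathfrak p$ of its domain, some $X\in\mathcal X$ has $X_{\mathfrak p}$ nonzero with finite length cohomology. So $f_{\mathcal X}(\mathfrak p)\le n-2$. Proposition 4.2 recovers $\mathcal X$ from $f_{\mathcal X}$.

Conversely, let $f$ be as in the theorem and put $\mathcal X=\mathcal A_n\cap\mathsf D_f$. By (F1), $\mathsf D_f\subseteq\mathsf D^{\ge0}$. For any $W\in\mathsf D$, the fibre of $\tau W\to W$ lies in $\mathsf D^{\ge n}$, so
$$\operatorname{depth}(\tau W)_{\mathfrak p}\ge\min(\operatorname{depth}W_{\mathfrak p},n).$$
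Also $\operatorname{Supp}\tau W\subseteq\operatorname{Supp}W$. Therefore
$$\tau\mathsf D_f\subseteq\mathcal X.\tag{5.1}$$
Since $\mathsf D_f$ is closed under fibres and extensions, $\mathcal X$ is KE-closed.

Put $g=f_{\mathcal X}\ge f$. We must show that $g=f$. If $f(\mathfrak p)\le n-2$, then the object $\tau Y(\mathfrak p,f(\mathfrak p))$ from Theorem 3.3 lies in $\mathcal X$ and shows that $g(\mathfrak p)=f(\mathfrak p)$. This applies to all minimal elements of $\operatorname{dom}f$. As $\operatorname{dom}g$ is specialization-closed, we get $\operatorname{dom}g=\operatorname{dom}f$. By Lemma 5.1, $g\le n$ on this set.

It remains to exclude the case $f(\mathfrak p)=n-1$ and $g(\mathfrak p)=n$. In that case take $Y\in\mathcal X$ with $Y_{\mathfrak p}\cong N[2-n]$ as in Lemma 5.1. Then $\operatorname{depth}N\ge2$. Put $Z=Y(\mathfrak p,n-1)\in\mathsf D_f$, so that $Z[1]_{\mathfrak p}\cong\kappa(\mathfrak p)[2-n]$.

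Choose a surjection $N\to\kappa(\mathfrak p)$. Its kernel $N'$ has depth $1$. By (F2), the shifted surjection lifts up to a unit to a map $Y\to Z[1]$. The fibre $W$ of this map is an extension of $Y$ by $Z$, so $W\in\mathsf D_f$. Moreover $W_{\mathfrak p}\cong N'[2-n]$. By (5.1), $\tau W$ is an object of $\mathcal X$ of depth $n-1$ at $\mathfrak p$, a contradiction.

For the last assertion, (F1) gives $f_{\mathcal X}^{-1}\{0\}=\bigcup_X\operatorname{Ass}H^0(X)$. The specialization closure of this set is $\bigcup_X\operatorname{Supp}H^0(X)$. It equals $\operatorname{dom}f_{\mathcal X}$ exactly when $f_{\mathcal X}$ vanishes at the minimal elements of its domain. The Bass inequality for covers follows from (L) and (2.2). ∎

**Proof of Theorem A.** Take $n=2$ in Theorem B. Consider the functions $f\colon\operatorname{Spec}R\to\{0,1,2,\infty\}$ that have specialization-closed domain and vanish at its minimal elements. They correspond bijectively to the pairs $\Phi\subseteq\Psi\subseteq\Phi^{\rm up}$, through
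$$\Phi=f^{-1}\{0\},\qquad\Psi=f^{-1}\{0,1\},\qquad\Phi^{\rm up}=\operatorname{dom}f.$$
Under this correspondence, $\operatorname{mod}R\cap\mathsf D_f=\mathcal X(\Phi,\Psi)$.

For $\mathfrak p\subsetneq\mathfrak q$ we have $1\le d(\mathfrak p,\mathfrak q)\le\delta(\mathfrak p,\mathfrak q)$. So the inequality in (L) fails exactly when $\mathfrak p\in\Phi$, $\mathfrak q\notin\Psi$ and $\delta(\mathfrak p,\mathfrak q)=1$. Let $B=(R/\mathfrak p)_{\mathfrak q}$. Every associated prime of $\widehat B$ lies over $0$, and every prime over $0$ has coheight at least $1$. Hence $\delta(\mathfrak p,\mathfrak q)=1$ if and only if $\mathfrak q\in E(\mathfrak p)$. Thus (L) is equivalent to (K1).

Likewise, (G) says that for each $\mathfrak p\in\Phi$ there is $a\notin\mathfrak p$ with $A(\mathfrak p)\setminus\Psi\subseteq V(a)$. The set $A(\mathfrak p)\cap V(a)$ lies in the finite set $\operatorname{Ass}R/(\mathfrak p+aR)$. Conversely, any finite set of primes strictly containing $\mathfrak p$ lies in $V(a)$ for some $a\notin\mathfrak p$. Thus (G) is equivalent to (K2). ∎

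## 6. When the Bass conditions suffice

**Proof of Theorem C.** (1) The $2$-Bass functions correspond to the pairs $\Phi\subseteq\Psi\subseteq\Phi^{\rm up}$ such that $\Psi$ contains all covers of elements of $\Phi$. The stated conditions make all these pairs admissible. For the converse, apply (K1) and (K2) to $\Phi=\{\mathfrak p\}$, with $\Psi$ consisting of $\mathfrak p$ and its covers.

(2) Put $h_{\mathfrak p}(\mathfrak q)=\min(n,\operatorname{ht}\mathfrak q/\mathfrak p)$ on $V(\mathfrak p)$, and $h_{\mathfrak p}=\infty$ elsewhere. Since $R$ is catenary, $h_{\mathfrak p}$ is an $n$-Bass function. Every $n$-Bass function satisfies $f(\mathfrak q)\le f(\mathfrak p)+h_{\mathfrak p}(\mathfrak q)$. So all $n$-Bass functions are admissible if and only if both of the following hold:

- (a) $\delta(\mathfrak p,\mathfrak q)\ge\min(n,\operatorname{ht}\mathfrak q/\mathfrak p)$ for all $\mathfrak p\subseteq\mathfrak q$;
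- (b) every $\operatorname{Spec}R/\mathfrak p$ has a nonempty open subscheme satisfying $(S_n)$.

Let $B$ range over the rings $(R/\mathfrak p)_{\mathfrak q}$, and $P$ over the primes of $\widehat B$ lying over $0$. The rings $\widehat B_P$ are the local rings of the formal fibres of $R$. By Ratliff's theorem [Ma, Theorems 31.6 and 31.7], $R$ is universally catenary if and only if all $\widehat B$ are equidimensional. Write $s=\operatorname{depth}\widehat B_P$ and $e=\dim\widehat B/P$.

Suppose that $R$ is universally catenary with $(S_{n-1})$ formal fibres. If $B$ is not a field, then $e\ge1$ and $\operatorname{ht}P+e=\dim B$. Hence
$$s+e\ge\min(n-1,\operatorname{ht}P)+e\ge\min(n,\dim B),$$
which gives (a).

Conversely, assume (a) and (b). We claim that
$$s\le n-2\quad\Longrightarrow\quad s+e\ge\dim B.\tag{6.1}$$
Since $s\le\operatorname{ht}P\le\dim B-e$, the claim shows that $\widehat B_P$ is Cohen–Macaulay whenever $s\le n-2$. So the formal fibres satisfy $(S_{n-1})$. Applied to minimal primes, it shows that $\widehat B$ is equidimensional.

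We prove (6.1) by induction on $e$, for all $B$ at once. If $e\le1$, then $s+e<n$ and (a) gives the claim.

Let $e\ge2$. By (b), choose $0\ne a\in B$ such that $B_a$ satisfies $(S_n)$. The finitely many minimal primes of $P+a\widehat B$ are not maximal, so they contract to nonmaximal primes of $B$. Choose a nonzero $x$ in the maximal ideal of $B$ outside these contractions. Choose $P'$ minimal over $P+x\widehat B$ with $\dim\widehat B/P'=e-1$. Then $P'$ covers $P$, and $a\notin P'$ by the choice of $x$.

Put $\mathfrak r=P'\cap B\ne0$ and $s'=\operatorname{depth}(\widehat B/\mathfrak r\widehat B)_{P'}$. Lemma 2.1(2), Lemma 2.2(1) and (2.2) give
$$\operatorname{depth}B_{\mathfrak r}+s'=\operatorname{depth}\widehat B_{P'}\le s+1\le n-1.$$
Since $B_{\mathfrak r}$ satisfies $(S_n)$, we get $\operatorname{depth}B_{\mathfrak r}=\operatorname{ht}\mathfrak r\ge1$, and so $s'\le s$. By induction, $\dim B/\mathfrak r\le s'+e-1$. As $B$ is a catenary local domain,
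$$\dim B=\operatorname{ht}\mathfrak r+\dim B/\mathfrak r\le\operatorname{ht}\mathfrak r+s'+e-1\le s+e.\qquad∎$$

The next two examples show that neither (K1) nor (K2) can be omitted, even among pairs coming from $2$-Bass functions.

**Example 6.1.** Let $(R,\mathfrak m)$ be any two-dimensional local ring. Let $u$ be the number of primes $\mathfrak p$ such that all associated primes of $\widehat{R/\mathfrak p}$ have coheight $2$. Then exactly $2^u-1$ KE-closed subcategories are not torsion-free classes.

Indeed, the torsion-free classes are the pairs with $\Psi=\Phi^{\rm up}$ [T1]. All covers of $\mathfrak p$ lie in $E(\mathfrak p)$, so any other admissible pair has $\Phi\neq\emptyset$ and $\Psi=\Phi^{\rm up}\setminus\{\mathfrak m\}$. Such a pair is admissible exactly when $\Phi$ is a subset of the $u$ primes above.

Ferrand and Raynaud [FR] constructed a two-dimensional local domain whose completion has an embedded prime. For it $u=0$. Its height function is $2$-Bass, and the associated pair satisfies (K2) but not (K1).

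**Example 6.2.** Hochster's construction [Ho] gives a two-dimensional noetherian domain $R$ with infinitely many maximal ideals, such that each $R_{\mathfrak m}$ is the local ring at the origin of $L[x^2,x^3,xy,y]$ for some field $L$. These local rings are excellent of depth $1$. So $E(0)$ is the set of height one primes, and $A(0)$ is the set of all nonzero primes.

By Theorem A, the KE-closed subcategories with $\Phi=\{0\}$ correspond to the *finite* subsets $\operatorname{Spec}R\setminus\Psi$ of $\operatorname{Max}R$. The $2$-Bass functions with this $\Phi$ correspond to all subsets of $\operatorname{Max}R$.

**Remark 6.3.** One might try to generalize Theorem A inside $\operatorname{mod}R$, using the iterated ("$n$-fold") torsion-free classes of [Uc] instead of $\mathcal A_n$. These are not determined by depth in general.

Let $R=\mathbb C[[x,y,z,w]]/(xy-zw)$. Its indecomposable maximal Cohen–Macaulay modules are $R$, $I=(x,z)$ and $J=(x,w)$, by Knörrer periodicity [Yo]. Their classes in $\operatorname{Cl}R=\mathbb Z$ are $0,1,-1$. The additive function "rank minus class" takes the values $1,0,2$ on them. So $\operatorname{add}I$ is closed under extensions and admissible subobjects in $\operatorname{CM}(R)$, which is a $3$-fold torsion-free class. Thus $\operatorname{add}I$ is a $4$-fold torsion-free class with the same depth function as $\operatorname{CM}(R)$.

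## 7. t-structures

We write a t-structure as a pair $(\mathcal U,\mathcal V)$ with $\mathcal U[1]\subseteq\mathcal U$, $\mathcal V[-1]\subseteq\mathcal V$ and $\operatorname{Hom}(\mathcal U,\mathcal V)=0$, such that each $X\in\mathsf D$ fits in a triangle $U\to X\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$. Then $\mathcal V=\mathcal U^\perp$ is the *coaisle*, and $\mathcal U={}^\perp\mathcal V$.

We use the following formula for $U,Y\in\mathsf D$, which goes back to Foxby:
$$\inf\mathbf R\mathrm{Hom}(U,Y)=\inf_{\mathfrak p}\,(\operatorname{depth}Y_{\mathfrak p}-\sup U_{\mathfrak p}).\tag{7.1}$$
To see it, work over a local ring. There $\mathbf R\mathrm{Hom}(k,\mathbf R\mathrm{Hom}(U,Y))\cong\mathbf R\mathrm{Hom}(k\otimes^{\mathbf L}U,Y)$, and $k\otimes^{\mathbf L}U$ is a sum of shifts of $k$ with top degree $\sup U$. So $\operatorname{depth}\mathbf R\mathrm{Hom}(U,Y)=\operatorname{depth}Y-\sup U$. Now (F1) gives (7.1).

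**Proof of Theorem D.** Let $f$ be order-preserving and admissible. Put
$$\mathcal U_f=\{U\in\mathsf D:H^i(U)_{\mathfrak p}=0\text{ whenever }i\ge f(\mathfrak p)\}.$$
This class is closed under extensions and $[1]$, and $\operatorname{Hom}(\mathcal U_f,\mathsf D_f)=0$ by (7.1). Since $f$ is order-preserving, $\mathcal U_f$ contains $(R/\mathfrak q)[-i]$ for $i<f(\mathfrak q)$. So Proposition 3.2(2) supplies the required triangles, and $(\mathcal U_f,\mathsf D_f)$ is a t-structure. By Theorem 3.3, $\mathsf D_f$ determines $f$.

Conversely, let $(\mathcal U,\mathcal V)$ be a t-structure, and put
$$f(\mathfrak p)=1+\sup_{U\in\mathcal U}\sup U_{\mathfrak p}.$$
This function is order-preserving. An object $Y$ lies in $\mathcal V$ if and only if $\inf\mathbf R\mathrm{Hom}(U,Y)\ge1$ for all $U\in\mathcal U$. By (7.1), $\mathcal V=\mathsf D_f$. In particular $f_{\mathcal V}\ge f$.

Let $t\ge f(\mathfrak p)$ be an integer, and take a triangle $U\to(R/\mathfrak p)[-t]\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$. Since $\sup U_{\mathfrak p}<t$, the map $U_{\mathfrak p}\to\kappa(\mathfrak p)[-t]$ is zero. So $\kappa(\mathfrak p)[-t]$ is a summand of $V_{\mathfrak p}$, and $f_{\mathcal V}(\mathfrak p)\le t$. Hence $f=f_{\mathcal V}$, which is admissible by Proposition 3.1. ∎

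## 8. Schemes

**Proof of Theorem E.** Fix a finite affine open cover $S=\bigcup U_i$. A pair is admissible if and only if its restriction to each $U_i$ is admissible. For such a pair, $\mathcal X(\Phi,\Psi)$ is KE-closed and Hom-closed, because membership can be checked on the $U_i$.

*Step 1: restriction to an affine open.* Let $\mathcal X$ be KE-closed and Hom-closed. Let $j\colon U\to S$ be an affine open subscheme, and let $\mathcal I$ be a coherent ideal defining its complement. For $Y\in\mathcal X$, put $Y_r=\mathcal Hom(\mathcal I^r,Y)\in\mathcal X$. Then $Y_r|_U=Y|_U$, and Deligne's formula [Ha, Appendix] says that $j_*j^*Y=\varinjlim Y_r$. So for coherent $F$, every map $F|_U\to Y|_U$ extends to a map $F\to Y_r$ for some $r$. In particular, $\mathcal X|_U$ is closed under kernels.

Now let $0\to Y|_U\to G\to X|_U\to0$ be exact, with $X,Y\in\mathcal X$. Since $S$ has affine diagonal, $j_*$ is exact on quasi-coherent sheaves. Applying $j_*$ and pulling back along $X\to j_*j^*X$ gives an exact sequence
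$$0\to j_*j^*Y\to G'\to X\to0.$$
Choose a coherent subsheaf $G''\subseteq G'$ that maps onto $X$, with kernel $Y''$. The map $Y''\to j_*j^*Y$ factors through some $Y_r$. Pushing out along $Y''\to Y_r$ gives an extension of $X$ by $Y_r$ that restricts to $G$. So $\mathcal X|_U$ is KE-closed. By Theorem A, the pair $(\Phi,\Psi)$ of $\mathcal X$ is admissible.

*Step 2: $\mathcal X=\mathcal X(\Phi,\Psi)$.* Clearly $\mathcal X\subseteq\mathcal X(\Phi,\Psi)$. Let $M\in\mathcal X(\Phi,\Psi)$. By Theorem A, $M|_{U_i}\in\mathcal X|_{U_i}$. By Step 1 there is a map $M\to X_i$ with $X_i\in\mathcal X$ that is an isomorphism on $U_i$. Then $M\to X^0=\bigoplus X_i$ is a locally split monomorphism. Its cokernel is locally a summand of $X^0$, so it lies in $\mathcal X(\Phi,\Psi)$. By the same argument, the cokernel embeds in some $X^1\in\mathcal X$. Thus $M=\ker(X^0\to X^1)\in\mathcal X$.

*Step 3: every admissible pair occurs.* Let $(\Phi,\Psi)$ be admissible and $p\in\Phi$. Let $Z$ be the reduced closure of $p$, and let $K$ be its sheaf of rational functions. For a nonzero coherent $N\subseteq K$ and $q\in Z\setminus\{p\}$, we have $\operatorname{Ext}^1(\kappa(q),N_q)\cong\operatorname{Hom}(\kappa(q),(K/N)_q)$. So $\operatorname{Ass}(K/N)$ is exactly the set of points where $N$ has depth $1$.

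For each $U_i$ containing $p$, apply Theorem A to the admissible pair $(\{p\},\Psi\cap Z\cap U_i)$. The resulting subcategory contains a module whose only associated point is $p$. Apply $\mathcal Hom(\mathcal O_Z,-)$ to it, and then take the kernel of an endomorphism whose generic kernel is one-dimensional. This gives a torsion-free sheaf $M_i$ of rank one on $Z\cap U_i$ in the same subcategory. Embed $M_i$ in $K|_{Z\cap U_i}$. Then $\operatorname{Ass}(K/M_i)\subseteq\Psi$.

The open immersions $j_i\colon Z\cap U_i\to Z$, for $p\in U_i$, cover $Z$. Put
$$M=\ker\Bigl(K\to\bigoplus_i j_{i*}(K/M_i)\Bigr).$$
This sheaf is quasi-coherent and $M|_{Z\cap U_i}\subseteq M_i$, so it is coherent. Its stalk at $p$ is $\kappa(p)$. Direct image under an open immersion adds no associated points, so $\operatorname{Ass}(K/M)\subseteq\Psi$. Hence $M\in\mathcal X(\Phi,\Psi)$ and $\operatorname{Ass}M=\{p\}$.

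Finally, let $q\in\Psi\setminus\Phi$. Choose $p\in\Phi$ specializing to $q$, and take $M$ as above. If $\operatorname{depth}M_q\ge2$, let $N$ be the kernel of $M\to\iota_*\iota^*M$, where $\iota\colon\operatorname{Spec}\kappa(q)\to S$. Then $\operatorname{Ass}(M/N)=\{q\}$. By the depth lemma, $N$ has depth $1$ at $q$, and depth at least $\min(2,\operatorname{depth}M_{q'})$ at every $q'\ne q$. So in all cases $\mathcal X(\Phi,\Psi)$ contains a sheaf of depth $1$ at $q$. Therefore its pair is $(\Phi,\Psi)$. ∎

## References

- **[AB]** D. Arinkin, R. Bezrukavnikov, *Perverse coherent sheaves*, Mosc. Math. J. 10 (2010).
- **[AJS]** L. Alonso Tarrío, A. Jeremías López, M. Saorín, *Compactly generated t-structures on the derived category of a Noetherian ring*, J. Algebra 324 (2010); arXiv:0706.0499.
- **[CLMP]** A. Clark, P. Lank, K. Manali-Rahul, C. J. Parker, *Classification and nonexistence for t-structures on derived categories of schemes*, arXiv:2404.08578.
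- **[DT]** H. Dao, R. Takahashi, *Classification of resolving subcategories and grade consistent functions*, Int. Math. Res. Not. (2015); arXiv:1202.5605.
- **[FR]** D. Ferrand, M. Raynaud, *Fibres formelles d'un anneau local noethérien*, Ann. Sci. École Norm. Sup. (4) 3 (1970).
- **[Ga]** P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).
- **[Ha]** R. Hartshorne, *Residues and Duality*, with an appendix by P. Deligne, Lecture Notes in Math. 20, Springer, 1966.
- **[HM]** M. Hrbek, L. Martini, *Product-complete tilting complexes and Cohen–Macaulay hearts*, arXiv:2307.16722.
- **[Ho]** M. Hochster, *Non-openness of loci in Noetherian rings*, Duke Math. J. 40 (1973).
- **[KS]** T. Kobayashi, S. Saito, *Classifying KE-closed subcategories over a commutative noetherian ring*, arXiv:2509.05767.
- **[Ma]** H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
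- **[Sa]** S. Saito, *Classifying torsionfree classes of the category of coherent sheaves and their Serre subcategories*, arXiv:2304.06918.
- **[SGA2]** A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
- **[T1]** R. Takahashi, *Classifying subcategories of modules over a commutative noetherian ring*, J. Lond. Math. Soc. 78 (2008); arXiv:0808.0058.
- **[T2]** R. Takahashi, *Classification of dominant resolving subcategories by moderate functions*, Illinois J. Math. 65 (2021).
- **[T3]** R. Takahashi, *Faltings' annihilator theorem and t-structures of derived categories*, arXiv:2208.04455.
- **[T4]** R. Takahashi, *Classifying preaisles of derived categories of complete intersections*, arXiv:2309.06074.
- **[Uc]** Y. Uchida, *A characterization of 2-fold torsion classes induced by τ-rigid modules*, arXiv:2503.11184.
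- **[Yo]** Y. Yoshino, *Cohen–Macaulay Modules over Cohen–Macaulay Rings*, Cambridge University Press, 1990.
- **[Zh]** Y. Zhou, *Tilting theory for extended module categories*, preprint, 2024.
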